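\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\sign}{sign}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

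\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{H\"older spaces are Grothendieck spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $0<\alpha<1$, the space of $\alpha$-H\"older functions on an arbitrary metric space has Pe\l czy\'nski's property (V) and is a Grothendieck space. The same is true of its ultrapowers and of its duals of even order. This settles the problem of finding a Grothendieck space of Lipschitz functions which is not a quotient of an $L_\infty$-space; in fact, some of our examples are not quotients of any $C^*$-algebra or of $H^\infty$. The proof tests weak compactness against disjointly supported Lipschitz functions of two variables, position and scale. We deduce that every Banach space which is finitely representable in the Lipschitz free space over a snowflake is weakly sequentially complete, and either is superreflexive or contains a complemented copy of $\ell_1$. Finally, we obtain a converse: a metric space is bi-Lipschitz equivalent to a snowflake if and only if the Lipschitz functions on its infinite power form a Grothendieck space.
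\end{abstract}

\maketitle

%----------------------------------------------------------
\section*{Introduction}

A Banach space $X$ is a \textit{Grothendieck space} if every weak$^*$ null sequence in $X^*$ is weakly null. Few non-reflexive spaces have this property, and establishing it usually requires a good description of the weakly compact subsets of $X^*$. This was achieved by Grothendieck for $L_\infty$ \cite{Grothendieck}, by Bourgain for $H^\infty$ \cite{BourgainG}, and by Pfitzner for von Neumann algebras \cite{Pfitzner}. All these spaces also have Pe\l czy\'nski's \textit{property (V)}: an operator defined on them is either weakly compact or an isomorphism on some copy of $c_0$. We refer to \cite{GonzalezKania} for a survey. Here we are concerned with another classical family of dual spaces, the spaces $\Lip_0(M)$ of Lipschitz functions on a pointed metric space $M$. Their canonical preduals are the Lipschitz free spaces $\F(M)$.

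Which Lipschitz spaces are Grothendieck spaces? The question was touched upon by Candido, C\'uth and Doucha \cite[Remark~3.6]{CCD} and studied by Bargetz, K\k{a}kol and Sobota \cite{BKS}, and the results obtained there are negative. For instance, $\Lip_0(M)$ fails the property when $M$ is $\ell_1$, a net in $c_0$ or in $\ell_1$, or a space containing a bi-Lipschitz copy of the unit sphere of $c_0$. As far as we know, the only positive examples have been those in which $\F(M)$ embeds into an $L_1$-space. Then $\Lip_0(M)$ is a quotient of an $L_\infty$-space, and Grothendieck's theorem applies. The problem of finding any other example has remained open (compare \cite{BKS}).

We solve this problem by showing that all H\"older spaces qualify. For $0<\alpha<1$, let $M^\alpha=(M,d^\alpha)$ be the \textit{snowflake} of a metric space $(M,d)$, and let $\Lambda_\alpha(M)=\Lip_0(M^\alpha)$.

\begin{maintheorem}\label{thmA}
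Let $M$ be any metric space and let $0<\alpha<1$. Then $\Lambda_\alpha(M)$ has property (V) and is a Grothendieck space. The same holds for all its ultrapowers and for all its duals of even order.
\end{maintheorem}

Our starting point is an idea of Aliaga, Petitjean, Prochazka and Veeorg \cite{APPV}. They call a bounded set $W\subset\F(M)$ \textit{uniformly regular} under a condition which they prove equivalent to the following one: every bounded sequence of disjointly supported Lipschitz functions tends to $0$ uniformly on $W$. Such a sequence forms a weakly unconditionally Cauchy series, so weakly compact sets pass this test. They show that, for complete $M$, the test characterizes relative weak compactness exactly when $M$ is scattered. In particular it is insufficient on the Cantor set, which is bi-Lipschitz equivalent to a snowflake. Their counterexample is a sequence of elements that are spread over the same region but live at different scales. This suggests asking for disjointness in position and scale together.

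\begin{definition*}
The \textit{scale space} of $M$ is the set $\widehat M=M\times\Z$ with the metric
\[
\rho\big((x,i),(y,j)\big)=\begin{cases}\min\set{2,\,2^{-j}d(x,y)}&\text{if } i=j,\\ 2&\text{if } i\neq j.\end{cases}
\]
For $f$ in the space $\BL(\widehat M)$ of bounded Lipschitz functions on $\widehat M$, we put
\[
Qf(x)=\sum_{j\in\Z}2^{j\alpha}\big(f(x,j)-f(0,j)\big),\qquad x\in M.
\]
\end{definition*}

The operator $Q$ maps $\BL(\widehat M)$ onto $\Lambda_\alpha(M)$. Once it is moved to $\widehat M$, the test of \cite{APPV} detects weak compactness for every $M$. Moreover, it does so in the whole dual of $\Lambda_\alpha(M)$, and not only in the predual.

\begin{maintheorem}\label{thmB}
Let $M$ be any metric space and let $0<\alpha<1$. For a bounded set $W\subset\Lambda_\alpha(M)^*$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $W$ is relatively weakly compact.
\item $\lim_n\sup_{\varphi\in W}\abs{\varphi(Qf_n)}=0$ for every bounded sequence $(f_n)$ in $\BL(\widehat M)$ such that the sets $\set{f_n\neq0}$ are pairwise disjoint.
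\item For every $\ep>0$ there is a finite positive Radon measure $\nu$ on $\beta\widehat M$ such that $\abs{\varphi(Qf)}\leq\ep\norm{f}_{\BL}+\int\abs{f}\,d\nu$ for all $\varphi\in W$ and $f\in\BL(\widehat M)$.
\end{enumerate}
\end{maintheorem}

As a consequence, the free space over a snowflake obeys, even locally, the dichotomy known for subspaces of $L_1$ \cite{Rosenthal}.

\begin{maincorollary}\label{corC}
Let $Y$ be a Banach space which is finitely representable in $\Lambda_\alpha(M)^*$, for instance in $\F(M^\alpha)$. Then $Y$ has property (V*), and so it is weakly sequentially complete. Moreover, either $Y$ is superreflexive or it contains a complemented copy of $\ell_1$.
\end{maincorollary}

It was shown very recently in \cite{Cotype} that $\F(c_0^\alpha)$, into which every separable metric space embeds coarsely and uniformly, has finite cotype. Corollary~\ref{corC} contains this statement, since it prevents $c_0$ from being finitely representable. Its conclusion is strictly stronger than finite cotype, as James' non-reflexive space of type $2$ \cite{James} shows.

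In the last part of the paper we examine the scope of Theorem~\ref{thmA}. First, it cannot be deduced from the theorems of Grothendieck, Bourgain and Pfitzner by passing to quotients.

\begin{maintheorem}\label{thmD}
Let $0<\alpha<1$.
\begin{enumerate}[$(a)$,leftmargin=*]
\item If $\Lambda_\alpha(c_0)$ is a quotient of a Banach space $Z$ and $Z^*$ has cotype $q$, then $q\geq 2/(1-\alpha)$. In particular, $\Lambda_\alpha(c_0)$ is not a quotient of any $C^*$-algebra or of $H^\infty$. The same is true of $\Lambda_\alpha(K)$ for some countable compact $K\subset c_0$.
\item $\Lambda_\alpha(\ell_2)$ fails the Dunford--Pettis property.
\end{enumerate}
\end{maintheorem}

Second, the snowflake hypothesis is the right one as soon as products are allowed. Let $c_{00}(M)$ be the set of sequences in $M$ which are eventually equal to the base point, with the supremum metric.

\begin{maintheorem}\label{thmE}
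For a pointed metric space $M$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $M$ is bi-Lipschitz equivalent to a snowflake of some metric space.
\item $\Lip_0(c_{00}(M))$ has property (V).
\item $\Lip_0(c_{00}(M))$ is a Grothendieck space.
\item $\Lip_0(c_{00}(M))$ contains no complemented copy of $\ell_1$.
\end{enumerate}
\end{maintheorem}

This also determines the moduli of continuity that may replace $t^\alpha$ in Theorem~\ref{thmA}; see Corollary~\ref{cor:gauges}.

%----------------------------------------------------------
\section{Preliminaries}

\subsection{Notation}

We work with real scalars, and $B_X$ is the closed unit ball of a Banach space $X$. Operators are linear and bounded. By a \textit{quotient} of $X$ we mean a Banach space onto which $X$ is mapped by some operator. The ultrapower of $X$ along an ultrafilter $\U$ is written $X_\U$. Metric spaces are not assumed to be complete, separable or bounded. A sequence of real functions $(f_n)$ is \textit{disjoint} if the sets $\set{f_n\neq0}$ are pairwise disjoint.

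For $s\in\R$ and $t\geq0$, we denote the truncation of $s$ at level $t$ by
\[
\kappa(s,t)=\max\set{-t,\min\set{s,t}}.
\]
Note that $\abs{\kappa(s,t)-\kappa(s',t')}\leq\max\set{\abs{s-s'},\abs{t-t'}}$ and $s-\kappa(s,t)=\sign(s)(\abs{s}-t)_+$.

\subsection{Spaces of Lipschitz functions}

Let $(M,d)$ have base point $0$. The space $\Lip_0(M)$ consists of the Lipschitz functions $f:M\to\R$ with $f(0)=0$, normed by the Lipschitz constant $\Lip(f)$. It is the dual of $\F(M)$, the closed linear span of the evaluation functionals $\delta(x)$, $x\in M$. By McShane's extension theorem, $\F(N)$ is a subspace of $\F(M)$ whenever $0\in N\subset M$. Changing the base point or multiplying $d$ by a constant does not affect the isometric class of these spaces. See \cite{Weaver} for these facts. We write $\norm{\cdot}_\alpha$ for the norm of $\Lambda_\alpha(M)$.

For a metric space $N$, the space $\BL(N)$ of bounded Lipschitz functions carries the norm
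\[
\norm{f}_{\BL}=\max\set{\norm{f}_\infty,\Lip(f)}.
\]
Its unit ball is stable under absolute values and finite maxima. We extend bounded continuous functions on $N$ to the \v{C}ech--Stone compactification $\beta N$ without changing notation. Unless stated otherwise, a \textit{measure} is a finite positive Radon measure on $\beta N$.

\subsection{Property (V) and its relatives}

A series $\sum x_n$ in $X$ is \textit{weakly unconditionally Cauchy} (WUC) if the finite sums $\sum\pm x_n$ are uniformly bounded. A bounded set $W\subset X^*$ is a \textit{V-set} if $\lim_n\sup_{\varphi\in W}\abs{\varphi(x_n)}=0$ for every WUC series $\sum x_n$ in $X$. Exchanging the roles of $X$ and $X^*$ defines the \textit{V*-sets} of $X$. The space $X$ has \textit{property (V)} if all V-sets in $X^*$ are relatively weakly compact, and \textit{property (V*)} if all V*-sets in $X$ are. We will use the following standard facts.

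\begin{enumerate}[(F1),leftmargin=*]
\item Relatively weakly compact subsets of $X^*$ are V-sets. Property (V) and the Grothendieck property pass to quotients. A dual space with property (V) is a Grothendieck space. See \cite{Pelczynski,GonzalezKania}.
\item If $X$ has (V) then $X^*$ has (V*). Property (V*) passes to closed subspaces and implies weak sequential completeness. A non-reflexive space with (V*) contains a complemented copy of $\ell_1$. See \cite{Pelczynski} and \cite[Section~III.3]{HWW}.
\item (Grothendieck's lemma, \cite[Chapter~XIII]{Diestel}.) A set $W\subset X$ is relatively weakly compact if, for every $\ep>0$, there is a weakly compact $K\subset X$ with $W\subset K+\ep B_X$.
\item A space finitely representable in $X$ is isometric to a subspace of an ultrapower of $X$. The bidual $X^{**}$ is isometric to a complemented subspace of an ultrapower of $X$. The space $(X^*)_\U$ is isometric to a subspace of $(X_\U)^*$. Finally, $X$ is superreflexive if and only if all its ultrapowers are reflexive. See \cite{Heinrich}.
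\item If a linear functional satisfies $\abs{\varphi}\leq p_1+p_2$, where $p_1$ and $p_2$ are seminorms, then $\varphi=\varphi_1+\varphi_2$ with $\varphi_i$ linear and $\abs{\varphi_i}\leq p_i$. This is the Hahn--Banach theorem, applied to the diagonal of the direct sum.
\end{enumerate}

\subsection{Earlier work on H\"older spaces and their preduals}

Ciesielski \cite{Ciesielski} proved that $\Lambda_\alpha([0,1])$ is isomorphic to $\ell_\infty$, and this extends to infinite compact doubling spaces (see \cite[Chapter~8]{Weaver}). It is a finite-dimensional phenomenon. Indeed, Kalton \cite{Kalton} showed that $\Lambda_\alpha(K)$ is not isomorphic to $\ell_\infty$ when $K$ is an infinite-dimensional compact convex subset of a Hilbert space. He also proved that $\F(M^\alpha)$ always has the Schur property, and that for compact $M$ it is the dual of a space isomorphic to a subspace of $c_0$. This last fact does not decide our question, because the bidual of a subspace of $c_0$ may contain a complemented copy of $\ell_1$.

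Property (V*) is known for $\F(M)$ when $M$ is a compact subset of a superreflexive space \cite{KP}, when $M$ is complete, locally compact and purely $1$-unrectifiable \cite{APQ}, and when $M$ is complete and scattered \cite{APPV}; see also \cite{JPPQ}. By (F2), this is a weaker conclusion than property (V) for $\Lip_0(M)$. It is strictly weaker: a net $M$ in $c_0$ is scattered, and yet $\Lip_0(M)$ is not a Grothendieck space \cite{CCD}.

%----------------------------------------------------------
\section{Uniformly regular sets of functionals}\label{sec:UR}

In this section $N$ is an arbitrary metric space. The first notion below is condition $(iii)$ of \cite[Theorem~2.8]{APPV}, stated for functionals that need not belong to the free space. The second one is the additional hypothesis that snowflakes will provide.

\begin{definition}
A bounded set $W\subset\BL(N)^*$ is:
\begin{itemize}[leftmargin=*]
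\item \textit{uniformly regular} if $\lim_n\sup_{\varphi\in W}\abs{\varphi(f_n)}=0$ for every bounded disjoint sequence $(f_n)$ in $\BL(N)$;
\item \textit{sup-continuous} if for every $\ep>0$ there is $\eta>0$ such that $\abs{\varphi(f)}\leq\ep$ whenever $\varphi\in W$, $\norm{f}_{\BL}\leq1$ and $\norm{f}_\infty\leq\eta$.
\end{itemize}
\end{definition}

We begin by dominating each member of a sup-continuous set by a measure, up to a small error.

\begin{lemma}\label{lem:measures}
Let $W\subset\BL(N)^*$ be sup-continuous. There are constants $C(\ep)>0$, $\ep>0$, and measures $\mu_\varphi$, $\varphi\in W$, of mass at most $1$, such that
\begin{equation}\label{eq:domination}
\abs{\varphi(f)}\leq\ep\norm{f}_{\BL}+C(\ep)\int\abs{f}\,d\mu_\varphi
\end{equation}
for all $\ep>0$, $\varphi\in W$ and $f\in\BL(N)$.
\end{lemma}

\begin{proof}
Choose $R>0$ with $W\subset RB_{\BL(N)^*}$. For $k\in\N$, let $\eta_k$ correspond to $1/k$ in the definition of sup-continuity, and put $C_k=R/\eta_k$. If $\norm{f}_{\BL}=1$ and $\varphi\in W$, then either $\norm{f}_\infty\leq\eta_k$ and $\abs{\varphi(f)}\leq1/k$, or $\abs{\varphi(f)}\leq R\leq C_k\norm{f}_\infty$. Hence
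\[
\abs{\varphi(f)}\leq\tfrac1k\norm{f}_{\BL}+C_k\norm{f}_\infty,\qquad f\in\BL(N).
\]
By (F5) and the Hahn--Banach and Riesz theorems, $\varphi$ is the sum of a functional of norm at most $1/k$ and of integration against a signed measure $\nu_{\varphi,k}$ on $\beta N$ of total variation at most $C_k$. Set $\mu_\varphi=\sum_k2^{-k}C_k^{-1}\abs{\nu_{\varphi,k}}$, and set $C(\ep)=2^kC_k$ where $k=\lceil1/\ep\rceil$.
\end{proof}

Next we need a way of removing from a function $f$ the region where another function $h$ is large. For $0<\eta\leq1$ and $f,h\in B_{\BL(N)}$ with $h\geq0$, let
\[
T_\eta(f,h)=\sign(f)\,\big(\abs{f}-\eta-h/\eta\big)_+ .
\]

\begin{lemma}\label{lem:cut}
Let $W$ and $(\mu_\varphi)$ be as in Lemma~\ref{lem:measures}, and let $\theta>0$. There are $\eta\in(0,1]$ and $\tau>0$ such that, for all $f,h\in B_{\BL(N)}$ with $h\geq0$, the function $g=T_\eta(f,h)$ has the following properties:
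\begin{enumerate}[$(a)$]
\item $\abs{g}\leq1$ and $\norm{g}_{\BL}\leq2/\eta$;
\item $g$ vanishes on $\set{\abs{f}\leq\eta}\cup\set{h\geq\eta}$;
\item $\abs{\varphi(f-g)}\leq\theta$ for every $\varphi\in W$ such that $\int h\,d\mu_\varphi\leq\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in(0,1]$ correspond to $\theta/3$ in the definition of sup-continuity. Put $\ep=\theta\eta/3$ and $\tau=\ep/C(\ep)$. Consider the functions
\[
u=\kappa(f,\eta),\qquad w=f-u=\sign(f)(\abs{f}-\eta)_+,\qquad v=\kappa(w,h/\eta),
\]
so that $g=w-v=f-u-v$. Both $u$ and $w$ are compositions of $f$ with $1$-Lipschitz functions vanishing at $0$, so they belong to $B_{\BL(N)}$. Moreover $\norm{u}_\infty\leq\eta$, $\norm{v}_{\BL}\leq1/\eta$ and $\abs{v}\leq h/\eta$. Thus $\norm{g}_{\BL}\leq1+1/\eta\leq 2/\eta$. The rest of $(a)$, as well as $(b)$, follows from the formula for $g$, because $\abs{f}\leq1$.

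For $(c)$, the choice of $\eta$ gives $\abs{\varphi(u)}\leq\theta/3$, while \eqref{eq:domination} gives
\[
\abs{\varphi(v)}\leq\frac{\ep}{\eta}+\frac{C(\ep)\tau}{\eta}=\frac{2\theta}{3}.\qedhere
\]
\end{proof}

We come to the main result of the section. Condition $(iv)$ is modelled on the classical control measures for weakly compact operators on $C(K)$; compare \cite{Jarchow}. Building a WUC series by cutting each function off with the help of the preceding ones is a device of Bourgain, which was brought to Lipschitz spaces in \cite{KP}.

\begin{theorem}\label{thm:criterion}
For a sup-continuous set $W\subset\BL(N)^*$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $W$ is relatively weakly compact.
\item $W$ is a V-set.
\item $W$ is uniformly regular.
\item For every $\ep>0$ there is a measure $\nu$ such that $\abs{\varphi(f)}\leq\ep\norm{f}_{\BL}+\int\abs{f}\,d\nu$ for all $\varphi\in W$ and $f\in\BL(N)$.
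\item For every $\ep>0$ there are a Hilbert space $H$ and an operator $A:H\to\BL(N)^*$ such that $W\subset A(B_H)+\ep B_{\BL(N)^*}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(i)\implies(ii)$ and $(v)\implies(i)$ follow from (F1) and (F3).

\medskip

$(ii)\implies(iii)$: We argue as in \cite[Corollary~3.1]{APPV}. Let $(f_n)\subset B_{\BL(N)}$ be disjoint. At most one $f_n$ is non-zero at a given point, so at most two of them contribute to a given increment. Hence every finite sum $\sum\pm f_n$ has norm at most $2$, and $\sum f_n$ is WUC.

\medskip

$(iv)\implies(v)$: Define $J:\BL(N)\to L_2(\nu)$ by $Jf=\nu(\beta N)^{1/2}f$. Then $\int\abs{f}\,d\nu\leq\norm{Jf}_2$, and (F5) yields $W\subset J^*(B_{L_2(\nu)})+\ep B_{\BL(N)^*}$.

\medskip

$(iii)\implies(iv)$: Suppose that $(iv)$ fails for $\ep=2\theta$. Thus, for every measure $\nu$, there are $\varphi\in W$ and $f\in B_{\BL(N)}$ with
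\[
\abs{\varphi(f)}>2\theta+\int\abs{f}\,d\nu .
\]
Let $R=\sup_{\varphi\in W}\norm{\varphi}$, and let $(\mu_\varphi)$ be given by Lemma~\ref{lem:measures}. We choose $\varphi_n\in W$ and $f_n\in B_{\BL(N)}$ recursively, using the measure $\nu=2^nR\sum_{m<n}\mu_m$ at stage $n$, where $\mu_m=\mu_{\varphi_m}$. Since $\abs{\varphi_n(f_n)}\leq R$, this gives
\begin{equation}\label{eq:triangular}
\abs{\varphi_n(f_n)}>2\theta\qquad\text{and}\qquad\int\abs{f_n}\,d\mu_m\leq2^{-n}\quad\text{for } m<n.
\end{equation}
Let $\sigma$ be a weak$^*$ cluster point of $(\mu_n)$ in $C(\beta N)^*$. It is a measure of mass at most~$1$. We will make the functions disjoint in two steps, cutting first by later terms and then by earlier ones.

\medskip

\textbf{Step 1}: \emph{There are $\theta'>0$, $n_0\in\N$ and $v_n\in B_{\BL(N)}$, $n\geq n_0$, such that $\abs{\varphi_n(v_n)}>2\theta'$ and $\int\abs{v_n}\,d\sigma\to0$.}

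Let $\eta$ and $\tau$ be given by Lemma~\ref{lem:cut} for $\theta$, and fix $n_0$ with $2^{-n_0}\leq\tau$. For $n_0\leq n<k$, put
\[
h_{n,k}=\max_{n<m\leq k}\abs{f_m}\qquad\text{and}\qquad F_{n,k}=T_\eta(f_n,h_{n,k}).
\]
By \eqref{eq:triangular} we have $\int h_{n,k}\,d\mu_n\leq\sum_{m>n}2^{-m}\leq\tau$. Hence $\abs{\varphi_n(F_{n,k})}>\theta$ by Lemma~\ref{lem:cut}~$(c)$.

For fixed $k$, the functions $F_{n,k}$, $n_0\leq n<k$, are disjoint. Indeed, if $n<m<k$ and $F_{m,k}(x)\neq0$, then $\abs{f_m(x)}>\eta$. So $h_{n,k}(x)>\eta$, and $F_{n,k}(x)=0$. It follows that $\sum_{n=n_0}^{k-1}\abs{F_{n,k}}\leq1$ on $N$, and therefore on $\beta N$. Consequently, the numbers
\[
c_n=\inf_{k>n}\int\abs{F_{n,k}}\,d\sigma
\]
satisfy $\sum_{n\geq n_0}c_n\leq1$, and in particular $c_n\to0$. Pick $k(n)>n$ with $\int\abs{F_{n,k(n)}}\,d\sigma\leq c_n+2^{-n}$. Then $v_n=\frac\eta2F_{n,k(n)}$ and $\theta'=\theta\eta/4$ are as required.

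\medskip

\textbf{Step 2}: \emph{$W$ is not uniformly regular.}

Let $\eta'$ and $\tau'$ be given by Lemma~\ref{lem:cut} for $\theta'$. We choose $n_0<n_1<n_2<\cdots$ so that, for every $j\geq1$,
\begin{equation}\label{eq:selection}
\int\abs{v_{n_j}}\,d\sigma<2^{-j}\tau'\qquad\text{and}\qquad\int\sum_{1\leq i<j}\abs{v_{n_i}}\,d\mu_{n_j}<\tau'.
\end{equation}
To see that this is possible, suppose that $n_1,\ldots,n_{j-1}$ have been chosen. The continuous function $\sum_{1\leq i<j}\abs{v_{n_i}}$ has $\sigma$-integral less than $\tau'$. As $\sigma$ is a cluster point of $(\mu_n)$, the second inequality holds for infinitely many values of $n_j$. The first one holds for all large values, by Step 1.

Now let
\[
g_j=T_{\eta'}\Big(v_{n_j},\max_{1\leq i<j}\abs{v_{n_i}}\Big),
\]
where an empty maximum is $0$. By \eqref{eq:selection} and Lemma~\ref{lem:cut}, we have $\norm{g_j}_{\BL}\leq2/\eta'$ and $\abs{\varphi_{n_j}(g_j)}>\theta'$. If $i<j$ and $g_i(x)\neq0$, then $\abs{v_{n_i}(x)}>\eta'$, and so $g_j(x)=0$. Thus $(g_j)$ is a bounded disjoint sequence which does not tend to $0$ uniformly on $W$. This contradicts $(iii)$.
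\end{proof}

\begin{remark}
Sup-continuity cannot be omitted. For the Cantor set $N$, \cite[Proposition~3.3]{APPV} provides a uniformly regular subset of $\F(N)\subset\BL(N)^*$ which is not relatively weakly compact.
\end{remark}

%----------------------------------------------------------
\section{From disjoint supports to property (V)}\label{sec:V}

Fix a pointed metric space $M$ and $0<\alpha<1$. The next two statements are a form of the classical description of H\"older functions by real interpolation between bounded and Lipschitz functions (see \cite{BL} for the general method). We include the short proofs. Lipschitz constants on $M$ refer to $d$.

\begin{lemma}\label{lem:infconv}
Let $\norm{g}_\alpha\leq1$ and $r>0$. The function
\[
g_r(x)=\inf_{y\in M}\set{g(y)+r^{\alpha-1}d(x,y)}
\]
satisfies $g-r^\alpha\leq g_r\leq g$ and $\Lip(g_r)\leq r^{\alpha-1}$.
\end{lemma}

\begin{proof}
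Considering $t\leq r$ and $t>r$ separately, we see that $t^\alpha\leq r^\alpha+r^{\alpha-1}t$ for all $t\geq0$. Hence $g(y)+r^{\alpha-1}d(x,y)\geq g(x)-r^\alpha$ for all $y$, while $y=x$ gives $g_r(x)\leq g(x)$. A finite infimum of $r^{\alpha-1}$-Lipschitz functions is $r^{\alpha-1}$-Lipschitz.
\end{proof}

\begin{proposition}\label{prop:Q}
The map $Q$ is an operator from $\BL(\widehat M)$ onto $\Lambda_\alpha(M)$. There is a constant $C_\alpha$, depending only on $\alpha$, such that
\begin{equation}\label{eq:interp}
\norm{Qf}_\alpha\leq C_\alpha\norm{f}_\infty^{1-\alpha}\norm{f}_{\BL}^\alpha,\qquad f\in\BL(\widehat M).
\end{equation}
\end{proposition}

\begin{proof}
Let $f\neq0$ and $x\neq y\in M$. Write $a=\norm{f}_\infty$, $b=\norm{f}_{\BL}$, $t=d(x,y)$ and $s=tb/(2a)$. Since $\abs{f(x,j)-f(y,j)}\leq\min\set{2a,2^{-j}tb}$, we get
\begin{align*}
\sum_{j\in\Z}2^{j\alpha}\abs{f(x,j)-f(y,j)}
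&\leq2a\sum_{2^j\leq s}2^{j\alpha}+tb\sum_{2^j>s}2^{j(\alpha-1)}\\
&\leq\Big(\frac{1}{1-2^{-\alpha}}+\frac{1}{1-2^{\alpha-1}}\Big)(2a)^{1-\alpha}b^\alpha t^\alpha .
\end{align*}
So the series defining $Qf$ converges, and \eqref{eq:interp} holds.

To prove surjectivity, let $\norm{g}_\alpha\leq1$ and put
\[
f(x,j)=2^{-j\alpha}\big(g_{2^{j-1}}(x)-g_{2^j}(x)\big).
\]
By Lemma~\ref{lem:infconv}, $\abs{f}\leq1$ and $\Lip(f(\cdot,j))\leq(2^{1-\alpha}+1)2^{-j}$. Therefore $\norm{f}_{\BL}\leq3$. The series for $Qf(x)$ telescopes, and its sum over $-J<j\leq J$ is
\[
\big(g_{2^{-J}}(x)-g_{2^{-J}}(0)\big)-\big(g_{2^J}(x)-g_{2^J}(0)\big).
\]
As $J\to\infty$, the first bracket tends to $g(x)$. The second one is at most $2^{J(\alpha-1)}d(x,0)$ in absolute value, so it tends to $0$. Hence $Qf=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Since $Q$ is onto, $Q^*$ is an isomorphic embedding. Thus $W$ is relatively weakly compact if and only if $Q^*(W)$ is. By \eqref{eq:interp}, the set $Q^*(W)$ is sup-continuous for every bounded $W$. It remains to apply Theorem~\ref{thm:criterion} with $N=\widehat M$.
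\end{proof}

To reach ultrapowers and higher duals, we observe that the class of H\"older spaces is stable enough.

\begin{lemma}\label{lem:stable}
If $X$ is a quotient of $\Lambda_\alpha(M)$, then $X^{**}$ and every ultrapower of $X$ are quotients of spaces of the form $\Lambda_\alpha(M')$.
\end{lemma}

\begin{proof}
Given a set $I$, let $M'$ consist of copies of $M$ indexed by $I$ and glued at their base points. Points $x$ and $y$ in different copies are at distance $d(x,0)+d(0,y)$. Since
\[
d(x,0)^\alpha+d(0,y)^\alpha\leq2\big(d(x,0)+d(0,y)\big)^\alpha,
\]
restriction to the copies is an isomorphism from $\Lambda_\alpha(M')$ onto $\ell_\infty(I,\Lambda_\alpha(M))$. By the open mapping theorem, $\ell_\infty(I,X)$ is a quotient of this space. Hence so is $X_\U$, for every ultrafilter $\U$ on $I$. The claim about $X^{**}$ now follows from (F4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
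Let $W\subset\Lambda_\alpha(M)^*$ be a V-set. Operators preserve WUC series, so $Q^*(W)$ is a V-set. It is also sup-continuous, by \eqref{eq:interp}. By Theorem~\ref{thm:criterion}, $Q^*(W)$ is relatively weakly compact, and then so is $W$. Thus $\Lambda_\alpha(M)$ has property (V). Being a dual space, it is a Grothendieck space by (F1). Both properties pass to quotients, so Lemma~\ref{lem:stable} and induction complete the proof.
\end{proof}

The following is an analogue of Jarchow's theorem for $C^*$-algebras \cite{Jarchow}, and we derive it in the same way.

\begin{proposition}\label{prop:superreflexive}
Every reflexive subspace of $\Lambda_\alpha(M)^*$ is superreflexive. Consequently, every reflexive quotient and every separable quotient of $\Lambda_\alpha(M)$ is superreflexive.
\end{proposition}

\begin{proof}
Let $E$ be the image under $Q^*$ of a reflexive subspace of $\Lambda_\alpha(M)^*$, and write $Z=\BL(\widehat M)^*$. The ball $B_E$ is weakly compact and sup-continuous. Given $\ep>0$, Theorem~\ref{thm:criterion} provides a Hilbert space $H$ and an operator $A:H\to Z$ with $B_E\subset A(B_H)+\ep B_Z$. For every ultrafilter $\U$, it follows that
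\[
B_{E_\U}\subset A_\U(B_{H_\U})+\ep B_{Z_\U}.
\]
The space $H_\U$ is a Hilbert space, so $E_\U$ is reflexive by (F3). Hence $E$ is superreflexive. For the second assertion, recall that superreflexivity is self-dual and that separable Grothendieck spaces are reflexive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
By (F4), $Y$ embeds into $(\Lambda_\alpha(M)_\U)^*$ for some ultrafilter $\U$. By Lemma~\ref{lem:stable}, it therefore embeds isomorphically into some $\Lambda_\alpha(M')^*$. Theorem~\ref{thmA} and (F2) show that $Y$ has (V*) and is weakly sequentially complete. If $Y$ is not reflexive, it contains a complemented copy of $\ell_1$ by (F2). If it is reflexive, Proposition~\ref{prop:superreflexive} applies.
\end{proof}

%----------------------------------------------------------
\section{Two infinite-dimensional examples}\label{sec:examples}

In this section $X$ is either $c_0$ or $\ell_2$, and $\R^n$ is identified with the span of the first $n$ unit vectors of $X$. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. For $a\in\R^n$, we consider the Bochner integral
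\[
G_na=\int_{\R^n}\langle a,x\rangle\,\delta(x)\,d\gamma_n(x)\in\F(X^\alpha).
\]
This is a Gaussian version of the linear lifting of Godefroy and Kalton \cite{GK}. Gaussian measures are used in a related way in \cite{CuthKalenda}. We also consider the functions $u_k(x)=\kappa(x_k,1)$ on $X$. They satisfy $\norm{u_k}_\alpha\leq2$, because $\min\set{2,t}\leq2t^\alpha$.

\begin{lemma}\label{lem:gauss}
For $a\in\R^n$ and $k\leq n$, we have
\[
\norm{G_na}\leq2\norm{a}_2^{1-\alpha}\norm{a}_X^\alpha\qquad\text{and}\qquad\langle u_k,G_ne_k\rangle\geq\tfrac12 .
\]
\end{lemma}

\begin{proof}
Every Lipschitz function $u$ on $\R^n$ satisfies the integration by parts formula $\int\langle a,x\rangle u(x)\,d\gamma_n=\int\partial_au\,d\gamma_n$. This gives $\langle u_k,G_ne_k\rangle=\gamma_1([-1,1])\geq\frac12$.

Now let $a\neq0$, $\norm{g}_\alpha\leq1$ and $r>0$. With $g_r$ as in Lemma~\ref{lem:infconv},
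\[
\abs{\langle g,G_na\rangle}\leq\int\abs{\langle a,x\rangle}\abs{g-g_r}\,d\gamma_n+\int\abs{\partial_ag_r}\,d\gamma_n\leq\norm{a}_2r^\alpha+\norm{a}_Xr^{\alpha-1}.
\]
We conclude by taking $r=\norm{a}_X/\norm{a}_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
$(a)$ Take $X=c_0$. By Lemma~\ref{lem:gauss},
\begin{equation}\label{eq:cotype}
\norm{G_ne_k}\geq\tfrac14\quad(k\leq n)\qquad\text{and}\qquad\Big\|\sum_{k=1}^n\pm G_ne_k\Big\|\leq2n^{(1-\alpha)/2}
\end{equation}
for all choices of signs. If $\Lambda_\alpha(c_0)$ is a quotient of $Z$, then $\F(c_0^\alpha)$ embeds into $Z^*$. If moreover $Z^*$ has cotype $q$, then \eqref{eq:cotype} forces $n^{1/q}=O(n^{(1-\alpha)/2})$. Hence $q\geq2/(1-\alpha)>2$. On the other hand, the duals of $C^*$-algebras \cite{TJ} and of $H^\infty$ \cite{BourgainActa} have cotype $2$.

To obtain $K$, approximate each $G_ne_k$, $k\leq n$, within $1/(8n)$ by a finitely supported element. Then \eqref{eq:cotype} holds, with the constants $\frac18$ and $3$, in $\F(K_n^\alpha)$ for some finite set $0\in K_n\subset c_0$. Choose $t_n>0$ with $t_nK_n\subset\frac1nB_{c_0}$. The set $K=\bigcup_nt_nK_n$ is countable and compact, and $\F(K^\alpha)$ contains an isometric copy of each $\F(K_n^\alpha)$. So the preceding argument applies to $K$.

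\medskip

$(b)$ Take $X=\ell_2$, fix a free ultrafilter on $\N$, and let $\varphi_k\in\Lambda_\alpha(\ell_2)^*$ be the weak$^*$ limit of $(G_ne_k)_{n\geq k}$ along it. Lemma~\ref{lem:gauss} gives $\norm{\sum a_k\varphi_k}\leq2\norm{a}_2$ for all finitely supported $a$. Hence $(\varphi_k)$ is weakly null.

The average of any $m$ distinct functions $u_k$ is bounded by $1$ and is $m^{-1/2}$-Lipschitz on $\ell_2$. Its norm in $\Lambda_\alpha(\ell_2)$ is therefore at most $2m^{-\alpha/2}$, and it follows that $(u_k)$ is weakly null as well. Since $\varphi_k(u_k)\geq\frac12$ for all $k$, the Dunford--Pettis property fails.
\end{proof}

%----------------------------------------------------------
\section{Long paths produce a complemented copy of \texorpdfstring{$\ell_1$}{l1}}\label{sec:paths}

We now turn to Theorem~\ref{thmE}. Its proof goes through the following metric obstruction.

\begin{definition}
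A metric space $M$ \textit{contains long paths} if for every $n\in\N$ there are $r>0$ and $x_0,\ldots,x_n\in M$ such that
\[
\tfrac12r\abs{i-j}\leq d(x_i,x_j)\leq r\abs{i-j},\qquad 0\leq i,j\leq n.
\]
\end{definition}

The next lemma is a version of Laakso's characterization of snowflakes, which appears in \cite{TysonWu}. We give a proof, by a chain argument in the style of Frink's metrization lemma, in order to have the exact form that we need.

\begin{lemma}\label{lem:Laakso}
If $M$ does not contain long paths, then it is bi-Lipschitz equivalent to a snowflake.
\end{lemma}

\begin{proof}
Let $n\geq2$ be an integer for which the definition fails. Consider a chain $x_0,\ldots,x_n$ whose steps $d(x_{i-1},x_i)$ are at most $r$. Then $d(x_0,x_n)\leq(n-\frac12)r$. Otherwise, the triangle inequality would give
\[
(j-i)r\geq d(x_i,x_j)>(j-i-\tfrac12)r\geq\tfrac12(j-i)r\qquad\text{for all } i<j,
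\]
against the choice of $n$. Put $\beta=\log_n(n-\frac12)\in(0,1)$. By iteration, the ends of a chain of $n^u$ steps of length at most $r$ are within $n^{u\beta}r$ of each other. Repeating points if necessary, we deduce that the ends of a chain of at most $l$ such steps are within $nl^\beta r$ of each other.

Fix $1<p<1/\beta$ and an integer $k\geq2$ with $n(2k)^\beta\leq k^{1/p}$. Call $S=\sum_{i=1}^md(x_{i-1},x_i)^p$ the \textit{cost} of a chain $x_0,\ldots,x_m$. We claim that
\begin{equation}\label{eq:chain}
d(x_0,x_m)^p\leq kS .
\end{equation}
We use induction on $m$, the cases $m\leq1$ and $S=0$ being trivial. Starting from $x_0$, take the longest subchain of cost at most $S/k$, which may be a single point. If $x_m$ has not been reached, take one more step and repeat the procedure. A subchain and the step following it cost more than $S/k$ together. So there are fewer than $k$ single steps and at most $k$ subchains. Each subchain has fewer than $m$ steps, so by induction its ends are within $S^{1/p}$ of each other. Each single step also has length at most $S^{1/p}$. Therefore
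\[
d(x_0,x_m)\leq n(2k)^\beta S^{1/p}\leq(kS)^{1/p},
\]
which proves \eqref{eq:chain}.

Let $d'(x,y)$ be the infimum of the costs of all chains from $x$ to $y$. By \eqref{eq:chain}, $d'$ is a metric with $d^p/k\leq d'\leq d^p$. Thus $d$ is bi-Lipschitz equivalent to $(d')^{1/p}$.
\end{proof}

For the opposite direction, we combine the Godefroy--Kalton lifting with Johnson's observation \cite{Johnson} that $\ell_1$ is complemented in the $\ell_\infty$-sum of the spaces $\ell_1^k$. Closely related arguments appear in \cite{CCD,BKS}.

\begin{proposition}\label{prop:l1}
If $M$ contains long paths, then $\Lip_0(c_{00}(M))$ contains a complemented copy of $\ell_1$.
\end{proposition}

\begin{proof}
By \cite[Theorem~3.1]{GK}, a separable Banach space is linearly isometric to a subspace of its free space. We apply this to $\ell_\infty^k$. Elements supported on finitely many rational points are dense in $\F(\ell_\infty^k)$. After a perturbation, a dilation and a translation, we thus find $n$ such that the free space over the grid $\set{0,\ldots,n}^k\subset\ell_\infty^k$ contains a $2$-isomorphic copy of $\ell_\infty^k$. Using a long path in each coordinate, we embed this grid into $M^k$, with the supremum metric, with distortion at most $2$. Call its image $K_k$.

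We place the sets $K_k$ in $c_{00}(M)$ on pairwise disjoint blocks of coordinates, all other coordinates being $0$. Then
\begin{equation}\label{eq:blocks}
d(x,y)=\max\set{d(x,0),d(y,0)}\qquad\text{for } x\in K_k,\ y\in K_l,\ k\neq l.
\end{equation}
As the base point of $K_k$ we choose a point $p_k\in K_k$ nearest to $0$, so that $d(x,p_k)\leq2d(x,0)$ for $x\in K_k$. Since $\F(K_k)$ contains a $4$-isomorphic copy of $\ell_\infty^k$, duality provides an operator $S_k:\Lip_0(K_k)\to\ell_1^k\subset\ell_1$ of norm at most $4$ such that $B_{\ell_1^k}\subset S_k(B_{\Lip_0(K_k)})$. Fix a free ultrafilter $\U$ on $\N$ and define
\[
S:\Lip_0(c_{00}(M))\to\ell_1=c_0^*,\qquad Sf=w^*\text{-}\lim_{k,\U}S_k\big(f|_{K_k}-f(p_k)\big).
\]

We check that the operator $S$ is onto. Given $a\in B_{\ell_1}$, choose $f_k\in B_{\Lip_0(K_k)}$ with $S_kf_k=(a_1,\ldots,a_k)$. Then $\abs{f_k(x)}\leq2d(x,0)$ on $K_k$. By \eqref{eq:blocks}, the function which equals $f_k$ on each $K_k$ and vanishes at $0$ is well defined and $4$-Lipschitz. Any Lipschitz extension $f$ of it to $c_{00}(M)$ satisfies $Sf=a$. Finally, a surjection onto $\ell_1$ has a bounded linear right inverse, whose range is complemented.
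\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
If $M$ is bi-Lipschitz equivalent to $N^\alpha$, then $c_{00}(M)$ is bi-Lipschitz equivalent to $c_{00}(N)^\alpha$. So $(i)\implies(ii)$ follows from Theorem~\ref{thmA}. The implications $(ii)\implies(iii)\implies(iv)$ follow from (F1), because $\ell_1$ is not a Grothendieck space. If $(iv)$ holds, then $M$ does not contain long paths by Proposition~\ref{prop:l1}, and Lemma~\ref{lem:Laakso} gives $(i)$.
\end{proof}

\begin{corollary}\label{cor:gauges}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $\sup_{t>0}\omega(2t)/\omega(t)<2$.
\item $\Lip_0(M,\omega\circ d)$ has property (V) for every metric space $(M,d)$.
\item $\Lip_0(M,\omega\circ d)$ is a Grothendieck space for every metric space $(M,d)$.
\end{enumerate}
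\end{corollary}

\begin{proof}
Let $c$ be the supremum in $(i)$. By concavity, $c\leq2$.

$(i)\implies(ii)$: Suppose that $x_0,\ldots,x_n$, with $n=2^k$, is a path in $(M,\omega\circ d)$ as in the definition of long paths. Let $t=\max_id(x_{i-1},x_i)$. Then $\omega(t)\leq r$, and so
\[
2^{k-1}r\leq\omega(d(x_0,x_n))\leq\omega(2^kt)\leq c^kr .
\]
This is impossible for large $k$. Hence Lemma~\ref{lem:Laakso} and Theorem~\ref{thmA} apply.

$(ii)\implies(iii)$ is part of (F1).

$(iii)\implies(i)$: Suppose that $c=2$. Given $n$, choose $t$ with $\omega(2t)\geq(2-\frac1n)\omega(t)$. By concavity,
\[
\omega(t)-\omega(t/n)\geq\big(1-\tfrac1n\big)\big(\omega(2t)-\omega(t)\big)\geq\big(1-\tfrac1n\big)^2\omega(t).
\]
Thus $\omega(t/n)\leq r$, where $r=2\omega(t)/n$. Using concavity again, we get $\frac12rm\leq\omega(mt/n)\leq rm$ for $0\leq m\leq n$. So the points $it/n$ show that $(\R,\omega\circ\abs{\cdot})$ contains long paths. By Proposition~\ref{prop:l1}, assertion $(iii)$ fails for $M=(c_{00},\norm{\cdot}_\infty)$.
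\end{proof}

%----------------------------------------------------------
\section{Final remarks}

Since $\F(M^\alpha)$ has the Schur property \cite{Kalton}, Theorem~\ref{thmB} also describes its norm compact sets. A bounded set $W\subset\F(M^\alpha)$ is relatively compact if and only if $Qf_n\to0$ uniformly on $W$ for every bounded disjoint sequence $(f_n)$ in $\BL(\widehat M)$. For snowflakes, the scale variable is therefore all that has to be added to the test of \cite{APPV}.

Theorem~\ref{thmE} concerns the infinite power of $M$, and it does not characterize the individual spaces $M$ for which $\Lip_0(M)$ is a Grothendieck space. The real line, for example, contains long paths, while $\Lip_0(\R)$ is isometric to $L_\infty(\R)$. We do not have such a characterization. All the positive examples discussed in this paper have property (V), which suggests the following.

\begin{question}
If $\Lip_0(M)$ is a Grothendieck space, does it have property (V)?
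\end{question}

\end{document}
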